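\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib,enumitem,booktabs,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\sysrounding}{\textsc{SystematicRounding}\xspace}
\newcommand{\Bestrep}{\textsc{BestRepresentative}\xspace}
\newcommand{\umin}{\underline{u}}
\newcommand{\umax}{\overline{u}}
\newcommand{\one}{\mathbf{1}}

\title{The Price of Ex-Post EJR in Structured Committee Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how well a lottery over committees of size $k$ can approximate the fractional core if all of its outcomes must be proportional. For antichain single-peaked additive preferences, \citet{ABS26} proved that the best factor subject to ex-post proportional justified representation (PJR) is $2$. They asked whether this factor can also be reached subject to ex-post extended justified representation (EJR).

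We show that no constant factor can be reached: the best factor subject to EJR is $\Theta(k)$. It is at least $(k-2)/3$ already under single-peaked preferences. It is at most $k$ for arbitrary additive preferences, even subject to full justified representation (FJR), and without domain restrictions the value $k$ is exact. Our bounds extend to relaxed quotas.

We also strengthen what is known at the optimal factor $2$. Under antichain single-peaked preferences, PJR can be replaced by full PJR, and every outcome can in addition be $2$-approximately core stable, both in utility and in coalition size. Exact ex-post core stability is out of reach, as the core of a single-peaked election can be empty.
\end{abstract}

\section{Introduction}\label{sec:intro}

Proportional representation asks that every group of voters have a say over a part of the committee that matches its size. A single committee can do little for a group whose share is less than one seat, whereas a lottery can serve such a group in expectation. The best-of-both-worlds approach therefore looks for lotteries that are fair \emph{ex ante}, in their selection probabilities, and \emph{ex post}, in every committee they can return.

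The natural ex-ante goal is fractional core stability: no coalition should be able to spend its share of the seats in a way that all its members prefer. With additive preferences, this conflicts with even the weakest ex-post axioms, so one turns to the $(\alpha,\beta)$-core. Here a deviating coalition must raise its members' utilities by a factor greater than $\alpha$ while using only a $1/\beta$ fraction of its share. We call the infimum of the products $\alpha\beta$ that can be guaranteed together with a given ex-post axiom the \emph{threshold} of that axiom.

\citet{ABS26} determined the threshold of justified representation (JR) and of PJR on the antichain single-peaked domain, which contains all single-peaked profiles. It equals $2$, and it is attained by a fractional rule called \Bestrep followed by systematic rounding. PJR lets a group be compensated by candidates that benefit different members, and so it may leave every member well short of the group's demand. EJR rules this out. \citet{ABS26} observed that their rule violates EJR and left open whether any rule combines ex-post EJR with ex-ante $(1,2)$-core stability. We answer this question and locate the thresholds of the neighboring axioms; see Table~\ref{tab:results}.

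\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Ex-post axiom & (Antichain) single-peaked & Unrestricted\\
\midrule
JR, PJR & $2$ \citep{ABS26} & $k$ (Theorem~\ref{thm:upper})\\
FPJR & $2$ (Theorem~\ref{thm:two}) & $k$ (Theorem~\ref{thm:upper})\\
EJR, FJR & between $(k-2)/3$ and $k$ (Theorems~\ref{thm:lower}, \ref{thm:upper}) & $k$ (Theorem~\ref{thm:upper})\\
Core & unattainable (Proposition~\ref{prop:empty}) & unattainable \citep{PPS21}\\
\bottomrule
\end{tabular}
\caption{Thresholds under additive preferences. The entries equal to $2$ are suprema over $k$.}
\label{tab:results}
\end{table}

\paragraph{Our contributions}
\emph{A linear lower bound for EJR.}
Under single-peaked preferences, the threshold of EJR is at least $(k-2)/3$, and at least $k/3$ for odd $k$. The open question has a negative answer for every $k\geq7$. The bound holds even if only individual voters may deviate ex ante, and even if EJR is required only up to a utility factor smaller than $\sqrt2$.

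\emph{A linear upper bound for FJR.}
Every election with additive preferences admits an ex-post FJR lottery that is ex-ante $(1,k)$-core stable. On the unrestricted domain this is optimal for every $k$, already for JR or PJR. Thus, single-peakedness lowers the threshold of PJR from $k$ to at most $2$, but lowers that of EJR by at most a constant factor. We do not determine this constant: our two bounds differ by a factor of $3+o(1)$. If the ex-post quota is multiplied by $\lambda\in(1,k/2)$, the threshold of EJR becomes $\Theta(\min\{k,\lambda/(\lambda-1)\})$.

\emph{Stronger guarantees at the threshold $2$.}
We prove that the rule of \citet{ABS26} satisfies ex-post full proportional justified representation (FPJR), which also protects groups that do not agree on individual candidates. We further prove that its outcomes are both $(2,1)$- and $(1,2)$-core stable. Some relaxation of the core is needed here, since we exhibit a single-peaked election whose core is empty.

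\paragraph{Related Work}
\emph{Best-of-both-worlds committee elections.}
For approval ballots, \citet{ALS23} and \citet{SV24} combine ex-post EJR or FJR with ex-ante guarantees of fair-share type, while \citet{JLT26} show that the exact fractional core is incompatible with ex-post JR. For unrestricted additive preferences, \citet{ALS24} show that individual fair share is incompatible with ex-post JR. The negative half of Theorem~\ref{thm:upper} is a quantitative result of the same kind. Its positive half adapts the Greedy Cohesive Rule of \citet{PPS21}, which \citet{ALS23,ALS24} used to build lotteries for binary utilities. Closest to our work is that of \citet{ABS26}, from which we take the domain, the rule of Section~\ref{sec:two}, and a covering argument (Lemma~\ref{lem:cover}).

\emph{Core stability of integral committees.}
The core is nonempty for approval ballots \citep{BGP26}. For additive preferences it can be empty \citep{FMS18,PPS21}, but it can be satisfied up to one candidate \citep{Sko26} or up to a constant factor in coalition size \citep{JMW20,SN26}. \citet{PS21} introduced \Bestrep and proved that single-peaked elections have core-stable committees when committees are compared lexicographically. Proposition~\ref{prop:empty} shows that this does not carry over to additive comparisons.

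\section{Preliminaries}\label{sec:prelim}

An \emph{election} consists of a set $N$ of $n$ voters, a finite set $C$ of candidates, utilities $u_i\colon C\to\mathbb{R}_{\geq0}$ for $i\in N$, and a positive integer $k\leq|C|$. A \emph{committee} is a set of $k$ candidates. For $y\in[0,1]^C$ and $T\subseteq C$, we write $y(T)=\sum_{c\in T}y_c$, $u_i(y)=\sum_{c\in C}y_cu_i(c)$, and $u_i(T)=u_i(\one_T)$. A \emph{fractional committee} is a vector $x\in[0,1]^C$ with $x(C)=k$. The selection probabilities of a lottery over committees form a fractional committee. A property holds \emph{ex ante} if this fractional committee has it, and \emph{ex post} if all committees in the support have it.

A \emph{coalition} is a nonempty set $S\subseteq N$, and its \emph{share} is $b(S)=k|S|/n$. For $\lambda\geq1$ and $T\subseteq C$, the pair $(S,T)$ is \emph{$\lambda$-affordable} if $\lambda|T|\leq b(S)$. For $\lambda=1$ we simply call it \emph{affordable}.

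\smallskip
\noindent\textbf{Approximate Core Stability:}
Let $\alpha,\beta\geq1$. A committee $W$ is \emph{$(\alpha,\beta)$-core stable} if no $\beta$-affordable pair $(S,T)$ has $u_i(T)>\alpha u_i(W)$ for all $i\in S$. A fractional committee $x$ is \emph{$(\alpha,\beta)$-fractionally core stable} if there are no coalition $S$ and $y\in[0,1]^C$ with $\beta y(C)\leq b(S)$ and $u_i(y)>\alpha u_i(x)$ for all $i\in S$. A coalition violating one of these conditions \emph{blocks}. We omit the parameters when $\alpha=\beta=1$.

\smallskip
We use two known facts. First, every election has a fractionally core-stable fractional committee, obtained from a Lindahl equilibrium \citep{Fol70,FGM16,KP25}; see also \citet[Section~5]{ABS26}. Second, $(1,\rho)$-fractional core stability implies $(\alpha,\beta)$-fractional core stability whenever $\alpha\beta\geq\rho$, because a deviation $y$ can be replaced by $y/\alpha$ \citep{ABS26}.

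\smallskip
\noindent\textbf{Justified Representation Axioms:}
For a coalition $S$, let $\umin_S(c)=\min_{i\in S}u_i(c)$ and $\umax_S(c)=\max_{i\in S}u_i(c)$, and extend both functions additively to sets. A committee $W$ satisfies one of the following axioms if the corresponding inequality holds for every affordable pair $(S,T)$:
\begin{align*}
\text{PJR:}&\quad \umax_S(W)\geq\umin_S(T), &
\text{FPJR:}&\quad \umax_S(W)\geq\min_{i\in S}u_i(T),\\
\text{EJR:}&\quad \max_{i\in S}u_i(W)\geq\umin_S(T), &
\text{FJR:}&\quad \max_{i\in S}u_i(W)\geq\min_{i\in S}u_i(T).
\end{align*}
JR is EJR restricted to $|T|=1$. The additive versions of JR, EJR, and FJR are due to \citet{PPS21}, and that of PJR is due to \citet{LCG22}. \citet{KLK25} introduced FPJR for approval ballots, and the definition above reduces to theirs in that case. Core stability implies FJR, FJR implies EJR and FPJR, and each of the latter two implies PJR. A prefix $\lambda$, as in $\lambda$-EJR, means that only $\lambda$-affordable pairs are considered.

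\smallskip
\noindent\textbf{Preference Domains:}
The \emph{contour sets} of voter $i$ are the sets $H_i^\varphi=\{c\in C:u_i(c)\geq\varphi\}$ for $\varphi>0$. They give the cake-layer representation
\begin{equation}\label{eq:cake}
u_i(y)=\int_0^\infty y(H_i^\varphi)\,d\varphi .
\end{equation}
An election is \emph{single-peaked} if all contour sets are intervals of a common linear order $\triangleright$ on $C$. Candidate $c$ \emph{dominates} $d$ if $u_i(c)\geq u_i(d)$ for all voters, strictly for at least one. An \emph{antichain} is a set of candidates in which none dominates another. An election is \emph{antichain single-peaked} \citep{ABS26} if there is an order $\triangleright$ such that, for every antichain $D$ and every contour set $H$, the set $H\cap D$ is an interval of $\triangleright$ restricted to $D$.

\section{Ex-post Extended Justified Representation}\label{sec:ejr}

We treat exact and relaxed quotas together. Throughout this section, fix $k$ and $\lambda\geq1$, and let
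\[
q=\lceil k/\lambda\rceil-1
\qquad\text{and}\qquad
s=k-q=\lfloor k(1-1/\lambda)\rfloor+1 .
\]
Thus, $q$ is the largest integer with $\lambda q<k$, and $1\leq s\leq k$. We think of $s$ as the number of \emph{spare} seats. The main case is $\lambda=1$, where $q=k-1$ and $s=1$.

\subsection{Lower Bound under Single-Peaked Preferences}

Our construction consists of blocks, each with two groups of voters and two compromise candidates between them. Every voter also has a private favorite. If a block receives only two seats, EJR forces both onto the compromise candidates. Hence, private favorites can be elected only in the few blocks that receive a spare seat.

\begin{theorem}\label{thm:lower}
Suppose that $q\geq2$ and
\[
\alpha\beta<\frac{2\lfloor q/2\rfloor}{q}\cdot\frac{k}{3s}.
\]
Then there is a single-peaked election with committee size $k$ in which no lottery satisfies ex-ante $(\alpha,\beta)$-fractional core stability and ex-post $\lambda$-EJR.
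\end{theorem}

For $\lambda=1$, the right-hand side equals $k/3$ if $k$ is odd and $k(k-2)/(3(k-1))$ if $k$ is even. It is at least $(k-2)/3$, and it exceeds $2$ for all $k\geq7$.

\begin{proof}
Let $r=\lfloor q/2\rfloor$. There are $q$ groups of $g$ voters each, so $n=qg$. Since $k/q>\lambda$, we can choose $g>k$ so large that
\begin{equation}\label{eq:g}
\frac{k(g-k)}{qg}\geq\lambda .
\end{equation}
In other words, any $g-k$ voters have a share of at least $\lambda$.

Name $2r$ of the groups $L_1,R_1,\dots,L_r,R_r$. Each voter $i$ in these groups has a \emph{private} candidate $p_i$, and we write $P(G)=\{p_i:i\in G\}$ for such a group $G$. \emph{Block} $j$ consists of $P(L_j)$, two candidates $t_j$ and $t_j'$, and $P(R_j)$, in this order. For a number $K>\sqrt2$ to be chosen later, the utilities within block $j$ are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & P(L_j) & t_j & t_j' & P(R_j)\\
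\hline
i\in L_j & K\text{ for }p_i,\ \sqrt2\text{ otherwise} & 1 & 1 & 0\\
i\in R_j & 0 & 1 & 1 & K\text{ for }p_i,\ \sqrt2\text{ otherwise}
\end{array}
\]
If $q$ is odd, the remaining group has utility $1$ for one additional candidate $z$. All other utilities are $0$. Place the blocks one after another, followed by $z$ if it exists. The nonempty contour sets of a voter $i$ in a group $G\in\{L_j,R_j\}$ are $\{p_i\}$, $P(G)$, and $P(G)\cup\{t_j,t_j'\}$. These are intervals, so the election is single-peaked.

Let $W$ satisfy $\lambda$-EJR, and let $W_j$ be its intersection with block $j$.

\begin{claim}
For every $j$, either $W_j=\{t_j,t_j'\}$ or $|W_j|\geq3$.
\end{claim}

Suppose that $|W_j|\leq2$ and $W_j\neq\{t_j,t_j'\}$. Then $W_j$ contains at most one of $t_j$ and $t_j'$. We distinguish two cases.
\begin{itemize}
\item $W_j$ is disjoint from $P(G)$ for some $G\in\{L_j,R_j\}$. Then every voter in $G$ has utility at most $1$. For any $p\in P(G)$, the pair $(G,\{p\})$ is $\lambda$-affordable by \eqref{eq:g}, and $\umin_G(p)=\sqrt2$. This violates $\lambda$-EJR.
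\item $W_j$ consists of one candidate from $P(L_j)$ and one from $P(R_j)$. Let $S$ be the set of the $2(g-1)$ voters in $L_j\cup R_j$ whose private candidates are not elected. Each of them has utility $\sqrt2$. The pair $(S,\{t_j,t_j'\})$ is $\lambda$-affordable by \eqref{eq:g}, and $\umin_S(\{t_j,t_j'\})=2$. This again violates $\lambda$-EJR.
\end{itemize}
This proves the claim.

Let $e_j=|W_j|-2\geq0$. If $q$ is odd, $\lambda$-EJR for the remaining group forces $z\in W$. For either parity, we therefore have $\sum_je_j\leq k-q=s$. By the claim, $W_j$ contains no private candidate if $e_j=0$. Otherwise, it contains at most $e_j+2\leq3e_j$ of them. Hence, $W$ contains at most $3s$ private candidates.

Now let $x$ be the fractional committee of an ex-post $\lambda$-EJR lottery. There are $2rg$ private candidates, so some voter $i$ has $x_{p_i}\leq3s/(2rg)$, and thus
\[
u_i(x)\leq\frac{3s}{2rg}\,K+\sqrt2\,k .
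\]
Let $y$ put weight $b(\{i\})/\beta=k/(\beta qg)\leq1$ on $p_i$ and weight $0$ elsewhere. Then
\[
u_i(y)-\alpha u_i(x)\geq\frac{K}{g}\left(\frac{k}{\beta q}-\frac{3s\alpha}{2r}\right)-\sqrt2\,\alpha k .
\]
The term in parentheses is positive by the assumption on $\alpha\beta$. We choose $K$ large enough that the right-hand side, which does not depend on the lottery, is positive. Then $\{i\}$ blocks $x$.
\end{proof}

In every violation used above, all members of the coalition fall short of its demand by a factor of at least $\sqrt2$. The theorem therefore remains true if the EJR inequality is weakened to $\gamma\max_{i\in S}u_i(W)\geq\umin_S(T)$ for any $\gamma\in[1,\sqrt2)$.

\subsection{Upper Bound with Ex-post FJR}

We next show that the spare seats can always be used freely: whatever they could offer the voters, some $\lambda$-FJR committee offers as well. The proof modifies the Greedy Cohesive Rule \citep{PPS21} by letting a voter leave without paying as soon as the spare seats would satisfy them.

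\begin{lemma}\label{lem:spare}
For every election and every $R\subseteq C$ with $|R|\leq s$, there is a $\lambda$-FJR committee $W$ with $u_i(W)\geq u_i(R)$ for all $i\in N$.
\end{lemma}

\begin{proof}
For nonempty $A\subseteq N$, let $v(A)$ be the maximum of $\min_{i\in S}u_i(T)$ over all $\lambda$-affordable pairs $(S,T)$ with $S\subseteq A$. Such pairs exist because $T$ may be empty. Start with $A=N$ and $W'=\emptyset$, and repeat the following until $A$ is empty.
\begin{itemize}
\item \emph{Free step.} If some $i\in A$ has $u_i(R)\geq v(A)$, remove one such voter from $A$.
\item \emph{Paid step.} Otherwise, take a pair $(S,T)$ attaining $v(A)$, add $T$ to $W'$, and remove $S$ from $A$.
\end{itemize}
Let $W=W'\cup R$ if a free step occurred, and $W=W'$ otherwise.

The coalitions of the paid steps are disjoint, so $|W'|\leq k/\lambda\leq k$. If a free step occurred, these coalitions miss at least one voter. Then $|W'|<k/\lambda$, so $|W'|\leq q$ and $|W|\leq q+s=k$. In both cases we can complete $W$ arbitrarily to a committee.

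By construction, a voter $i$ who is removed from the current set $A$ has $u_i(W)\geq v(A)$. Given a $\lambda$-affordable pair $(S,T)$, consider the first step that removes some $i\in S$. At the start of this step $S\subseteq A$, and so $u_i(W)\geq v(A)\geq\min_{j\in S}u_j(T)$. Thus, $W$ satisfies $\lambda$-FJR.

Finally, if a free step occurred, then $R\subseteq W$. Otherwise, every voter $i$ was removed from some set $A$ for which no free step was possible, and hence $u_i(W)\geq v(A)>u_i(R)$.
\end{proof}

\begin{theorem}\label{thm:upper}
If $\alpha\beta\geq k/s$, every election with committee size $k$ admits a lottery satisfying ex-ante $(\alpha,\beta)$-fractional core stability and ex-post $\lambda$-FJR. If $\alpha\beta<k/s$, there is an election with committee size $k$ in which no ex-ante $(\alpha,\beta)$-fractionally core-stable lottery satisfies ex-post $\lambda$-JR or ex-post $\lambda$-PJR.
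\end{theorem}

\begin{proof}
For the first statement, it suffices to treat $(\alpha,\beta)=(1,k/s)$. Let $x^*$ be fractionally core stable for the same profile with committee size $s$.\footnote{For $s=1$, existence has the following standard proof. Let $N'$ be the set of voters whose utility is not identically zero, and let $x^*$ maximize $\sum_{i\in N'}\log u_i(x^*)$ over the probability simplex. Optimality gives $\sum_{i\in N'}u_i(c)/u_i(x^*)\leq n$ for every $c$. A coalition $S$ blocking via $y$ would lie in $N'$ and satisfy $|S|<\sum_{i\in S}u_i(y)/u_i(x^*)\leq ny(C)\leq|S|$.}
Draw a set $R$ of $s$ candidates with selection probabilities $x^*$, for instance by systematic rounding (see Section~\ref{sec:two}). Return the committee that Lemma~\ref{lem:spare} provides for $R$. This lottery is ex-post $\lambda$-FJR, and its fractional committee $x$ satisfies $u_i(x)\geq\mathbb{E}[u_i(R)]=u_i(x^*)$ for all $i$. Suppose that a coalition $S$ and a vector $y$ violate the $(1,k/s)$-fractional core stability of $x$. Then $y(C)\leq s|S|/n$ and $u_i(y)>u_i(x^*)$ for all $i\in S$, contradicting the choice of $x^*$.

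For the second statement, note that $1\leq\alpha\beta<k/s$ implies $q\geq1$. Take $q$ groups of $g$ voters, with $g>k$ satisfying \eqref{eq:g}. A voter $i$ in group $G$ has utility $K$ for a private candidate $p_i$, utility $1$ for a group candidate $t_G$, and utility $0$ otherwise. If a committee omits $t_G$, at least $g-k$ voters of $G$ have utility $0$ for all its members. By \eqref{eq:g}, these voters and $\{t_G\}$ violate both $\lambda$-JR and $\lambda$-PJR. A committee satisfying either axiom thus contains all $q$ group candidates and at most $s$ private ones. In a lottery over such committees, some voter $i$ has $x_{p_i}\leq s/n$ and hence $u_i(x)\leq Ks/n+1$. By putting weight $k/(\beta n)\leq1$ on $p_i$, this voter obtains $Kk/(\beta n)$. This exceeds $\alpha(Ks/n+1)$ when $K$ is large enough.
\end{proof}

\begin{corollary}\label{cor:threshold}
Let $1\leq\lambda<k/2$. On the single-peaked and the antichain single-peaked domain, the thresholds of $\lambda$-EJR and $\lambda$-FJR lie between $2k/(9s)$ and $k/s$. They are therefore $\Theta(k)$ for $\lambda=1$ and $\Theta(\min\{k,\lambda/(\lambda-1)\})$ for $\lambda>1$.
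\end{corollary}

\begin{proof}
We have $q\geq2$ and hence $2\lfloor q/2\rfloor/q\geq2/3$, so the bounds follow from Theorems~\ref{thm:lower} and~\ref{thm:upper}. Moreover, $s$ lies between $\max\{1,k(1-1/\lambda)\}$ and twice this value.
\end{proof}

\section{Ex-post Guarantees at the Threshold Two}\label{sec:two}

Since EJR is unavailable at $\alpha\beta=2$, we now ask what else can be guaranteed there. We analyze the following two-step rule for an antichain single-peaked election with order $\triangleright$.

\smallskip
\noindent\textbf{\Bestrep \citep{PS21,ABS26}:}
Start with $x=0$. One after another, the voters each spend a budget of $k/n$ on raising entries of $x$. The current voter considers their favorites among the candidates with $x_c<1$, discards those dominated by another such favorite, and picks the first remaining one in $\triangleright$. They raise its entry until it reaches $1$ or their budget runs out, and they repeat this while budget remains.

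\smallskip
\noindent\textbf{\sysrounding \citep{Mad49}:}
Cover $[0,k)$ by consecutive half-open segments of lengths $x_c$, arranged according to $\triangleright$. For a uniformly random $\theta\in[0,1)$, elect the candidates whose segments meet $\theta+\mathbb{Z}$.

\smallskip
The rounding step elects each $c$ with probability $x_c$. Each outcome $W$ satisfies \emph{lower quota}, that is, $|W\cap J|>x(J)-1$ for every interval $J$ of $\triangleright$. Indeed, the segments of $J$ together contain at least $\lfloor x(J)\rfloor$ points of $\theta+\mathbb{Z}$, and no segment contains two.

\begin{theorem}\label{thm:two}
Under antichain single-peaked preferences, \Bestrep followed by \sysrounding satisfies
\begin{enumerate}[label=(\roman*)]
\item ex-ante $(\alpha,\beta)$-fractional core stability whenever $\alpha\beta\geq2$,
\item ex-post FPJR and JR, and
\item ex-post $(1,2)$-core stability and ex-post $(2,1)$-core stability.
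\end{enumerate}
\end{theorem}

\citet{ABS26} proved (i), together with ex-post PJR and JR. They also proved that for every $\alpha\beta<2$ some single-peaked election has no ex-post PJR lottery that is ex-ante $(\alpha,\beta)$-fractionally core stable. The threshold of FPJR is therefore exactly $2$.

FPJR is a proper strengthening on this domain. For example, let $k=3$, let $C=\{c_1,\dots,c_5\}$, and let two voters approve $\{c_1,c_2\}$ and $\{c_2,c_3\}$, respectively. The committee $\{c_2,c_4,c_5\}$ satisfies JR and PJR, but it violates FPJR for $S=N$ and $T=\{c_1,c_2,c_3\}$.

\subsection{Connected Families of Contour Sets}

Fix the output $x$ of \Bestrep and an outcome $W$ of the rounding step. Let $F=\{c\in C:x_c=1\}$, and note that $F\subseteq W$. We use three immediate consequences of the definitions.
\begin{enumerate}[label=(P\arabic*)]
\item If $c$ dominates $d$, then every contour set containing $d$ contains $c$.\label{p:up}
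\item If $c$ dominates $d$ and $x_d>0$, then $c\in F$.\label{p:dom}
\item If a contour set $H$ of voter $i$ is not contained in $F$, then $i$ spends their entire budget inside $H$.\label{p:spend}
\end{enumerate}
Property~\ref{p:dom} follows from the tie-breaking. Property~\ref{p:spend} holds because a candidate in $H\setminus F$ is available to $i$ at all times.

Call two contour sets \emph{linked} if they share a candidate outside $F$. A family of contour sets is \emph{connected} if its graph of links is connected. Lower quota extends to unions of such families, although these need not be intervals.

\begin{lemma}\label{lem:quota}
If $U$ is the union of a connected family of contour sets, then $|W\cap U|>x(U)-1$.
\end{lemma}

\begin{proof}
Let $M$ be the set of candidates in $C\setminus F$ that no candidate in $C\setminus F$ dominates. This is an antichain, so every contour set meets $M$ in an interval of $M$. Every candidate outside $F$ lies in $M$ or is dominated by a member of $M$. By \ref{p:up}, linked contour sets therefore share a member of $M$. It follows that $U\cap M$ is an interval of $M$.

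Let $J$ be the smallest interval of $C$ containing $U\cap M$, with $J=\emptyset$ if $U\cap M=\emptyset$. Then $J\cap M=U\cap M$. By \ref{p:dom}, every candidate $c\notin M$ has $x_c\in\{0,1\}$ and hence $\one_W(c)=x_c$. We conclude that $|W\cap U|-x(U)=|W\cap J|-x(J)>-1$.
\end{proof}

The next lemma is the covering argument of \citet[Section~6]{ABS26}. We include its proof for completeness.

\begin{lemma}\label{lem:cover}
Let $S$ be a coalition, and for each $i\in S$ let $H_i\not\subseteq F$ be a contour set of $i$. Then there is a nonempty subfamily $\mathcal H$ of these sets such that $x(\bigcup\mathcal H)\geq b(S)$ and every candidate outside $F$ lies in at most two members of $\mathcal H$.
\end{lemma}

\begin{proof}
Let $A$ be the set of candidates on which the voters in $S$ spend a positive amount, so that $x(A)\geq b(S)>0$. By \ref{p:spend}, the sets $H_i$ cover $A$. Let $\mathcal H$ be a minimal subfamily covering $A$, and suppose that some $c\notin F$ lies in three of its members, say $H_1,H_2,H_3$. By minimality, each $H_t$ contains a candidate $d_t\in A$ that lies in no other member of $\mathcal H$.

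The candidates $c,d_1,d_2,d_3$ are distinct and form an antichain. Indeed, $c$ dominates no $d_t$ by \ref{p:dom}. If $d_t$ dominated one of the other three candidates, then by \ref{p:up} it would lie in a second member of $\mathcal H$. Two of the $d_t$ are on the same side of $c$ in $\triangleright$, say with $d_2$ between $d_1$ and $c$. Since $H_1$ contains $d_1$ and $c$, antichain single-peakedness gives $d_2\in H_1$, a contradiction.
\end{proof}

\subsection{Ex-post FPJR}

To prove FPJR, we raise the utility level step by step. As the contour sets shrink, the coalition splits into components, and we always follow a component that can still pay for its part of $T$.

\begin{lemma}\label{lem:layers}
For every affordable pair $(S,T)$, there is a voter $i\in S$ such that
\[
|T\cap H_i^\varphi|\leq\Bigl|W\cap\bigcup_{j\in S}H_j^\varphi\Bigr|
\qquad\text{for all }\varphi>0 .
\]
\end{lemma}

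\begin{proof}
Let $\varphi_1<\dots<\varphi_\ell$ be the positive utility values in the profile, and let $\varphi_{\ell+1}$ be larger than all utilities. It suffices to consider these levels. For $G\subseteq S$, let $U_t(G)=\bigcup_{j\in G}H_j^{\varphi_t}$ for $t\geq1$, and let $U_0(G)=C$. Let $e(G)$ be the total amount that the voters in $G$ spend on candidates outside $T\cap F$. We construct coalitions $S=G_0\supseteq G_1\supseteq\cdots$ such that
\begin{equation}\label{eq:invariant}
e(G_t)\geq|(T\setminus F)\cap U_t(G_t)| .
\end{equation}
For $t=0$, this holds because $e(S)\geq b(S)-|T\cap F|\geq|T\setminus F|$.

Suppose that $G_{t-1}$ has been constructed. If some $i\in G_{t-1}$ has $T\cap H_i^{\varphi_t}\subseteq F$, we stop and select this voter. This happens at $t=\ell+1$ at the latest. Otherwise, partition $G_{t-1}$ according to the connected components of the family $(H_j^{\varphi_t})_{j\in G_{t-1}}$. As $G$ ranges over the parts, the sets $U_t(G)\setminus F$ are pairwise disjoint subsets of $U_{t-1}(G_{t-1})$, while the amounts $e(G)$ sum to $e(G_{t-1})$. Hence, some part $G_t$ satisfies \eqref{eq:invariant}.

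Write $U=U_t(G_t)$. Since we did not stop, \ref{p:spend} shows that all voters in $G_t$ spend their budgets inside $U$. Together with \eqref{eq:invariant}, this gives
\[
x(U)\geq|T\cap F\cap U|+e(G_t)\geq|T\cap U| .
\]
Lemma~\ref{lem:quota} and integrality now yield
\begin{equation}\label{eq:component}
|W\cap U_t(G_t)|\geq|T\cap U_t(G_t)| .
\end{equation}

Suppose that the process stops at step $t^*$ with voter $i$. For $1\leq t<t^*$, we have $i\in G_t$, so \eqref{eq:component} gives $|T\cap H_i^{\varphi_t}|\leq|W\cap U_t(S)|$. For $t\geq t^*$, we have $T\cap H_i^{\varphi_t}\subseteq F\cap H_i^{\varphi_t}\subseteq W\cap U_t(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(ii)]
Let $(S,T)$ be affordable, and let $i$ be the voter from Lemma~\ref{lem:layers}. The set $\bigcup_{j\in S}H_j^\varphi$ equals $\{c:\umax_S(c)\geq\varphi\}$. Integrating over $\varphi$ as in \eqref{eq:cake} therefore gives $u_i(T)\leq\umax_S(W)$, which proves FPJR. For JR, let $T=\{c\}$ and $\varphi=\umin_S(c)$, which we may assume to be positive. Since $c\in H_i^\varphi$, the lemma shows that $W$ meets $H_j^\varphi$ for some $j\in S$. Hence, $u_j(W)\geq\varphi$.
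\end{proof}

\subsection{Approximate Core Stability}

\begin{proof}[Proof of Theorem~\ref{thm:two}(i) and of ex-post $(1,2)$-core stability]
Let $S$ be a coalition and $y\in[0,1]^C$. We claim that if every $i\in S$ has a contour set $H_i$ with $y(H_i)>x(H_i)$, then $2y(C)>b(S)$. Since $y\leq x$ on $F$, no $H_i$ is contained in $F$. Take $\mathcal H$ from Lemma~\ref{lem:cover}, and let $\mu_c$ be the number of its members containing $c$. If $\mu_c>2$, then $c\in F$ and $y_c-x_c\leq0$. Thus,
\[
0<\sum_{c\in C}\mu_c(y_c-x_c)\leq\sum_{c\in C}\min\{\mu_c,2\}(y_c-x_c)\leq2y(C)-x\Bigl(\bigcup\mathcal H\Bigr)\leq2y(C)-b(S),
\]
as claimed.

If $u_i(y)>u_i(x)$ for all $i\in S$, then \eqref{eq:cake} provides such sets $H_i$. Hence, $x$ is $(1,2)$-fractionally core stable, and (i) follows.

If instead $u_i(T)>u_i(W)$ for all $i\in S$, then \eqref{eq:cake} provides contour sets $H_i$ with $|T\cap H_i|\geq|W\cap H_i|+1$. Lemma~\ref{lem:quota}, applied to the single set $H_i$, gives $|T\cap H_i|>x(H_i)$. The claim with $y=\one_T$ shows that $(S,T)$ is not $2$-affordable.
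\end{proof}

\begin{proof}[Proof of ex-post $(2,1)$-core stability]
Suppose that $u_i(T)>2u_i(W)$ for all voters $i$ in a coalition $S$. By \eqref{eq:cake}, each $i\in S$ has a contour set $H_i$ with $|T\cap H_i|>2|W\cap H_i|$. Since $F\subseteq W$, no $H_i$ is contained in $F$. Take $\mathcal H$ from Lemma~\ref{lem:cover} and split it into connected components.

Consider one component. Let $U$ be its union, and let $\mu_c$ be the number of its members containing $c$. Every $c\in U$ satisfies
\[
\mu_c\bigl(\one_T(c)-2\cdot\one_W(c)\bigr)\leq2\bigl(\one_T(c)-\one_W(c)\bigr).
\]
For $c\notin W$, this holds because $c\notin F$ and thus $\mu_c\leq2$. For $c\in W$, it holds because $\mu_c\geq1$ makes the left-hand side at most $\one_T(c)-2$. By the choice of the sets $H_i$, the left-hand sides have a positive sum over $U$. Therefore, $|T\cap U|\geq|W\cap U|+1>x(U)$, where the last step uses Lemma~\ref{lem:quota}.

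We now sum this inequality over the components. Let $\nu_c$ be the number of components whose union contains $c$. If $\nu_c>1$, then $c\in F$ and $\one_T(c)-x_c\leq0$. Thus,
\[
0<\sum_{c\in C}\nu_c\bigl(\one_T(c)-x_c\bigr)\leq\sum_{c\in\bigcup\mathcal H}\bigl(\one_T(c)-x_c\bigr)\leq|T|-b(S).
\]
So $(S,T)$ is not affordable. This completes the proof of Theorem~\ref{thm:two}.
\end{proof}

The utility factor $2$ in (iii) is optimal among ex-post JR rules that, like this one, use only the voters' rankings. Let $k=2$, and let two voters have utilities $(h,1,1,0)$ and $(0,1,1,h)$ with $h>1$. For $h=3$, the only JR committee consists of the two outer candidates, so such a rule must return it for every $h>1$. Switching to the two inner candidates multiplies both utilities by $2/h$, which tends to $2$ as $h\to1$.

\section{Ex-post Core Stability}\label{sec:empty}

Finally, we show that exact ex-post core stability cannot be guaranteed, whatever we give up ex ante. As in the known examples for unrestricted preferences \citep{FMS18,PPS21}, two copies of a Condorcet cycle compete for an odd number of seats. Single-peakedness excludes such a cycle on individual candidates, so we place it on pairs of candidates.

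\begin{proposition}\label{prop:empty}
There is a single-peaked election with $n=10$ and $k=5$ that has no core-stable committee.
\end{proposition}

\begin{proof}
The election consists of two disjoint copies of the following profile, which has voters $0,\dots,4$ and candidates $c_0,\dots,c_9$. Let $\pi_i(j)=(i+j)\bmod5$ for $j\leq4$ and $\pi_i(j)=0$ for $j\geq5$. Set
\[
u_i(c_j)=
\begin{cases}
5(9-j)+\pi_i(j) & \text{if }i\in\{0,1\},\\
5j+\pi_i(j) & \text{if }i\in\{2,3,4\}.
\end{cases}
\]
Voters have utility $0$ for the candidates of the other copy. Since $0\leq\pi_i(j)\leq4$, every utility function is monotone within its own copy. Placing one copy after the other thus shows that the election is single-peaked. Any two voters have share $1$, and any four have share $2$.

Every committee has at most two members in one of the copies. Extend these members, if necessary, to a pair $\{c_a,c_b\}$ with $a<b$ in that copy. It suffices to find an affordable deviation whose members belong to that copy and strictly prefer it to this pair.
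\begin{itemize}
\item If $a+b\geq10$, then $b\geq5$, so voters $0$ and $1$ have utility at most $40+4$. Both obtain at least $45$ from $c_0$.
\item If $a+b\leq8$, then voters $2$ and $3$ have utility at most $40+4$ if $b\geq5$, and at most $35+8$ if $b\leq4$. Both obtain $45$ from $c_9$.
\item If $a+b=9$, then each voter $i$ has utility $45+\pi_i(a)$. Let $a'=(a+1)\bmod5$. The pair $\{c_{a'},c_{9-a'}\}$ gives voter $i$ utility $45+\pi_i(a')$, which is larger for the four voters with $\pi_i(a)\neq4$.\qedhere
\end{itemize}
\end{proof}

\section{Conclusion}

Under antichain single-peaked preferences, the ex-post axioms we consider fall into three classes. JR, PJR, and FPJR are compatible with a $2$-approximation of the fractional core, and so is $2$-approximate core stability. EJR and FJR force an approximation factor that is linear in $k$. Exact core stability cannot be guaranteed at all.

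Two quantitative gaps remain. The first is the leading constant of the EJR threshold under single-peaked preferences, which we have only placed between $1/3$ and $1$. The second concerns EJR up to a utility factor $\gamma$. Its threshold is linear in $k$ for $\gamma<\sqrt2$ by the proof of Theorem~\ref{thm:lower}, and it is at most $2$ for $\gamma\geq2$ by Theorem~\ref{thm:two}(iii). We do not know where in between it becomes bounded.

\end{document}
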